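# A sharp vanishing theorem for associative submanifolds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove a pointwise Weitzenböck identity and a vanishing theorem for infinitesimal deformations of a closed associative submanifold, valid for every G₂-structure. For nearly parallel structures, $d\varphi=\tau_0\psi$, the optimal curvature threshold for rigidity is $25\tau_0^2/96$, and it need only be exceeded in a spectral sense. At the threshold the deformation space has dimension 0, 1, 2 or 4. Arbitrarily close below it, the dimension is unbounded. To establish this we show that every analytic twisted Dirac operator of real rank four on a closed oriented 3-manifold comes from an associative submanifold, for each value of $\tau_0$. These results correct, sharpen and extend the vanishing theorem of Moreno and Sá Earp.

## 1. Introduction

### Setting

Let $(M^7,\varphi)$ carry a G₂-structure modelled on
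$$\varphi_0=e^{123}+e^{145}+e^{167}+e^{246}-e^{257}-e^{347}-e^{356}.$$
Put $\psi=*\varphi$, and define the torsion $T\in\operatorname{End}TM$ by $\nabla^M_X\varphi=TX\lrcorner\,\psi$.

We say that $\varphi$ has **type $m$** if $T=m\cdot\mathrm{id}$ with $m$ constant. Equivalently, $d\varphi=4m\psi$ and $d\psi=0$. Type 0 means torsion-free, and type $m\ne0$ means nearly parallel with $\tau_0=4m$. Replacing $\varphi$ by $-\varphi$ if necessary, we assume $m\ge0$.

Let $Y\subset M$ be a closed connected associative submanifold, with scalar curvature $k$, normal bundle $N$ and local oriented orthonormal frame $e_1,e_2,e_3$. Write $c(X)\sigma=X\times\sigma$ and $c_i=c(e_i)$. The infinitesimal associative deformations of $Y$ form the kernel of the Fueter–Dirac operator
$$L\sigma=D^\perp\sigma+(T\sigma)^\perp,\qquad D^\perp=\sum c_i\nabla^\perp_{e_i};$$
see [Mc], [AS] and [K2, Prop. 3.1]. We call $Y$ **rigid** if $\ker L=0$.

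Let $\mathfrak g=\Lambda^2_-N$ be the bundle of skew endomorphisms of $N$ that commute with $c$. Then
$$\operatorname{End}N=\mathbb R\oplus c(TY)\oplus\mathfrak g\oplus c(TY)\mathfrak g,$$
where the last summand, isomorphic to $TY\otimes\mathfrak g$, consists of the trace-free symmetric endomorphisms. So we can write uniquely
$$(T\sigma)^\perp=\Big(b+c(v)+\Phi+\sum c_i\,a(e_i)\Big)\sigma,\qquad \Phi\in\Gamma(\mathfrak g),\quad a\in\Omega^1(Y,\mathfrak g).$$
Let $T^\top\in\operatorname{End}TY$ be the tangential block of $T$, and set
$$\nabla_X=\nabla^\perp_X+\tfrac12c(T^\top X)+a(X),\qquad f=b+\tfrac12\operatorname{tr}T^\top,\qquad V=v+\tfrac12\sum e_i\times T^\top e_i. \tag{1}$$
Let $F$ be the $\mathfrak g$-component of the curvature of $\nabla$, and put
$$\mathcal K=\frac k4+\rho(F),\qquad \rho(F)=\sum_{i<j}c_ic_jF(e_i,e_j).$$

In type $m$ we have $\nabla=\nabla^\perp+\frac m2c$, $f=\frac52m$ and $V=\Phi=0$. In that case $F$ is the anti-self-dual part $F^-$ of the normal curvature, and $\mathcal K$ is the operator $\frac k4+\bar\rho(F^-)$ of [MS].

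### Previous results

Write the Jacobi operator of $Y$ as $\mathcal J=\nabla^{\perp*}\nabla^\perp+\mathcal R-\mathcal A$. Here $\mathcal R$ is the partial Ricci operator and $\mathcal A$ is quadratic in the second fundamental form. In type $m$,
$$(D^\perp-3m)(D^\perp+m)=\mathcal J. \tag{2}$$
This is due to Gayet [Ga] for $m=0$ and to Kawai [K1, Prop. 3.8] for $m>0$. Gayet deduced that $\mathcal R-\mathcal A>0$ implies rigidity when $m=0$.

Moreno and Sá Earp [MS] computed $L^2$ for general G₂-structures. Their formula contains first-order terms, which they note are uncontrolled in general. Their vanishing theorem [MS, Thm. 3.4] concerns type $m>0$ and asserts rigidity when $\mathcal K\ge3m^2$. (All references to [MS] are to the arXiv version.)

That constant is incorrect: Theorem D(a) below gives compact counterexamples. The proof of [MS, Lemma 2.4] identifies the self-dual part of $\nabla^\perp$ with the Levi-Civita spin connection of $Y$, but the two differ by $\frac m2c$. Once this is corrected, their argument gives rigidity under
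$$\mathcal K\ge\tfrac92m^2,\qquad\text{equivalently}\qquad \mathcal R-\mathcal A\ge0. \tag{3}$$
This also follows from (2). To my knowledge, (3) and Gayet's condition are the best previous curvature criteria, and none was known for arbitrary torsion.

### New results

For a vector field $\theta$ on $Y$, define a symmetric endomorphism of $N$ by
$$\mathcal W(\theta)=\mathcal K+\sum c_i\nabla_{e_i}\Phi-c(\theta)\Phi+\tfrac32|\Phi|^2-\tfrac23f^2-\operatorname{div}\theta-\tfrac12|\theta|^2,$$
where $|\Phi|$ is the operator norm.

**Theorem A (arbitrary torsion).** *Let $\varphi$ be any G₂-structure. Suppose that $\mathcal W:=\mathcal W(V+\operatorname{grad}\lambda)\ge0$ for some $\lambda\in C^2(Y)$. Then every $\sigma\in\ker L$ satisfies $|\sigma|=\mathrm{const}\cdot e^\lambda$ and $\mathcal W\sigma=0$. Hence*
$$\dim\ker L\le\min_{y\in Y}\dim\ker\mathcal W_y\le4 .$$
*In particular, $Y$ is rigid if $\mathcal W$ is positive definite at one point.*

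Let $\kappa$ be the pointwise least eigenvalue of $\mathcal K$, and put $\nu=k/4-\kappa\ge0$. Let $\Delta=-\operatorname{div}\operatorname{grad}$, and let
$$\mu=\lambda_1(2\Delta+\kappa)$$
be the lowest eigenvalue of this operator on functions. Let $\mathcal Y=\inf_u\int(8|du|^2+ku^2)\big/\|u\|_{L^6}^2$ be the Yamabe constant of $Y$.

**Theorem B (the threshold).** *Let $\varphi$ have type $m\ge0$.*

*(a) If $\mu>\frac{25}6m^2$, then $Y$ is rigid and is a strictly stable minimal submanifold. This holds under either of the following conditions:*

- *$\mathcal K\ge\frac{25}6m^2$, equivalently $\mathcal R-\mathcal A\ge-\frac13m^2$, with strict inequality at one point;*
- *$\|\nu+\frac{25}6m^2\|_{L^{3/2}}<\frac14\mathcal Y$.*

*(b) Suppose that $m>0$, that $\mu=\frac{25}6m^2$ and that $Y$ is not rigid. Then $\kappa\equiv\frac{25}6m^2$, $\operatorname{Ric}_Y\ge\frac{50}9m^2$, and*
$$\ker L=\{\sigma:\ \nabla^\perp_X\sigma=\tfrac m3X\times\sigma\ \text{ for all }X\}.$$
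*This space has dimension 1, 2 or 4. If the dimension is 4, then $F=0$ and $Y$ has constant curvature $\frac{25}9m^2$.*

A **Clifford bundle** over an oriented Riemannian 3-manifold will mean a Euclidean bundle $N$ of rank four with a bundle map $c:TY\to\mathfrak{so}(N)$ satisfying
$$c(X)c(Z)=-\langle X,Z\rangle-c(X\times Z). \tag{4}$$
A **Clifford connection** is a metric connection with $[\nabla_X,c(Z)]=c(\nabla_XZ)$. Its Dirac operator is $D=\sum c_i\nabla_{e_i}$. The normal bundle of an associative is a Clifford bundle. So is the spinor bundle, regarded as a real bundle with the appropriate sign of Clifford multiplication.

**Theorem C (realisation).** *Let $(Y,g)$ be a closed oriented real-analytic Riemannian 3-manifold, with an analytic Clifford bundle and connection $(N,c,\nabla)$. For every $m\ge0$, a neighbourhood of the zero section of $N$ carries a G₂-structure of type $m$ in which $Y$ is a totally geodesic associative with induced data $(g,N,c,\nabla)$. In particular, $L=D+\frac52m$.*

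This extends the theorem of Robles and Salur [RS], who prescribe the metric alone and treat $m=0$.

**Theorem D (optimality).**

*(a) Consider a compact 3-Sasakian 7-manifold with its squashed structure of type 1. Every leaf of its canonical 3-dimensional foliation is associative, with $F=0$ and $\mathcal K=\frac{25}6$. A generic leaf has $\dim\ker L=4$. On $\mathbb S^7/Q_8$ the dimensions 1, 2 and 4 all occur, and a generic leaf has deformations that are not induced by automorphisms.*

*(b) Let $m\ge0$. A closed connected oriented analytic Riemannian 3-manifold occurs as a non-rigid associative with $\mathcal K\ge\frac{25}6m^2$ in some manifold of type $m$ if and only if $\operatorname{Ric}\ge\frac{50}9m^2$. The constant $\frac14$ in Theorem B(a) is optimal for each $m$.*

*(c) For all $m>0$, $\varepsilon>0$ and $n\in\mathbb N$, there is a closed connected associative in a manifold of type $m$ with $F=0$, $\mathcal K\ge(\frac{25}6-\varepsilon)m^2$ and $\dim\ker L\ge n$.*

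*(d) For all $m\ge0$, $\beta>2$ and $C>0$, there is a non-rigid associative sphere in a manifold of type $m$ with $\lambda_1(\beta\Delta+\kappa)>C$.*

The ambient manifolds in (a) are compact. Those constructed in (b)–(d) are open neighbourhoods of $Y$.

### Sources of the methods

For $V=\Phi=0$ and constant $f$, our estimate is a twisted form of the inequalities of Friedrich [Fr] and Hijazi [Hi]. Its pointwise derivation is in the spirit of [CGH], [FK] and [WZ]. The treatment of $\Phi$ resembles that of Callias operators.

The $L^{3/2}$ condition parallels a bound of Frank and Loss [FL] for magnetic zero modes. For abelian fields on $\mathbb S^3$, Wang and Zhang improved that bound by a factor of two (see [WZ]). Theorem D(b) shows that no such improvement is possible here.

Theorem C uses Bryant's Cartan–Kähler strategy [Br]. Theorem D(c) adds a covering argument to a surgery idea of Bär and Dahl [BD].

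## 2. The normal form

**Lemma 1.** *The connection (1) is a Clifford connection, and*
$$L=D+f+c(V)+\Phi. \tag{5}$$

*Proof.* Define $\chi$ by $\psi=\langle\chi,\cdot\rangle$. Then
$$\chi(x,y,z)=-x\times(y\times z)-\langle x,y\rangle z+\langle x,z\rangle y.$$
By the definition of $T$,
$$\nabla^M_X(Z\times\sigma)=\nabla^M_XZ\times\sigma+Z\times\nabla^M_X\sigma+\chi(TX,Z,\sigma).$$
Take $X,Z$ tangent and $\sigma$ normal. Since $TY\times N\subset N$ and $N\times N\subset TY$, the vector $\chi((TX)^\perp,Z,\sigma)$ is tangent. By (4), $\chi(T^\top X,Z,\sigma)=c(T^\top X\times Z)\sigma$. Taking normal parts gives
$$[\nabla^\perp_X,c(Z)]=c(\nabla_XZ+T^\top X\times Z). \tag{6}$$
Also $[\frac12c(T^\top X),c(Z)]=-c(T^\top X\times Z)$, and $a(X)$ commutes with $c$. Thus $\nabla$ is a Clifford connection. Finally, (4) gives
$$D=D^\perp-\tfrac12\operatorname{tr}T^\top-\tfrac12c\Big(\sum e_i\times T^\top e_i\Big)+\sum c_i\,a(e_i),$$
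and (5) follows. ∎

For any Clifford connection, the Lichnerowicz formula [LM, §II.8] reads
$$D^2=\nabla^*\nabla+\mathcal K,\qquad \mathcal K=\sum_{i<j}c_ic_jR^\nabla(e_i,e_j)=\frac k4+\rho(F). \tag{7}$$

In type $m$ we have $D^\perp=D+\frac32m$ and $\nabla^{\perp*}\nabla^\perp=\nabla^*\nabla+mD+\frac34m^2$. Hence (2) and (7) give
$$\mathcal J=(D-\tfrac32m)(D+\tfrac52m),\qquad \mathcal R-\mathcal A=\mathcal K-\tfrac92m^2. \tag{8}$$

## 3. The pointwise identity and Theorem A

This section applies to any operator of the form (5) on a Clifford bundle with a Clifford connection.

Let $s$ be a local unit section. Then $s,c_1s,c_2s,c_3s$ is an orthonormal frame. So there are a unique $S\in\operatorname{End}TY$ and a unique vector field $U$ with
$$\nabla_Xs=c(SX)s,\qquad \Phi s=c(U)s.$$
Since $\Phi^2=-|\Phi|^2$, we have $|U|=|\Phi|$. Let $S_0$ be the trace-free symmetric part of $S$, and put $\xi=\sum e_i\times Se_i$. Then
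$$SX=S_0X+\tfrac13(\operatorname{tr}S)X+\tfrac12\xi\times X,\qquad Ds=-(\operatorname{tr}S)s-c(\xi)s. \tag{9}$$

**Proposition 2.** *Let $L\sigma=0$. On the set where $\sigma\neq0$, put $s=\sigma/|\sigma|$ and $\theta=V+\operatorname{grad}\log|\sigma|$. Then $\operatorname{tr}S=f$, $\xi=\theta+U$, and*
$$\langle\mathcal W(\theta)s,s\rangle+|S_0|^2=0. \tag{10}$$

*Proof.* The equation $L\sigma=0$ says that $Ds=-fs-c(\theta+U)s$. Comparing with (9) gives the first two claims. Consequently
$$|\nabla s|^2=|S_0|^2+\tfrac13f^2+\tfrac12|\xi|^2,\qquad |Ds|^2=f^2+|\xi|^2 .$$
We also have $\langle\xi,X\rangle=\langle\nabla_Xs+c(X)Ds,s\rangle$. Taking the divergence and using (7),
$$\operatorname{div}\xi=|\nabla s|^2-|Ds|^2+\langle\mathcal Ks,s\rangle .$$
Therefore
$$\operatorname{div}\xi+\tfrac12|\xi|^2=|S_0|^2-\tfrac23f^2+\langle\mathcal Ks,s\rangle. \tag{11}$$

Next, $\langle U,X\rangle=-\langle c(X)\Phi s,s\rangle$, and $c(X)\Phi=\Phi c(X)$ is symmetric. With $\Psi=\sum c_i\nabla_{e_i}\Phi$, this gives
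$$\operatorname{div}U=-\langle\Psi s,s\rangle+2\langle Ds,\Phi s\rangle=-\langle\Psi s,s\rangle-2\langle\xi,U\rangle .$$
Since $\theta=\xi-U$, we obtain
$$\operatorname{div}\theta+\tfrac12|\theta|^2=\operatorname{div}\xi+\tfrac12|\xi|^2+\langle\Psi s,s\rangle+\langle\theta,U\rangle+\tfrac32|U|^2 .$$
Now substitute (11), together with $\langle\theta,U\rangle=-\langle c(\theta)\Phi s,s\rangle$ and $|U|=|\Phi|$. ∎

**Proof of Theorem A.** Let $0\ne\sigma\in\ker L$ and $\theta_0=V+\operatorname{grad}\lambda$. On $\{\sigma\ne0\}$ put $w=\log|\sigma|-\lambda$, so that $\theta=\theta_0+\operatorname{grad}w$. Identity (10) becomes
$$\operatorname{div}\operatorname{grad}w+\big\langle\theta_0-U+\tfrac12\operatorname{grad}w,\ \operatorname{grad}w\big\rangle=\langle\mathcal W(\theta_0)s,s\rangle+|S_0|^2\ge0. \tag{12}$$
The continuous function $e^{-\lambda}|\sigma|$ attains its positive maximum on a nonempty closed subset of $Y$. By (12) and Hopf's strong maximum principle, this subset is also open. Hence $e^{-\lambda}|\sigma|$ is constant, and (12) gives
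$$\mathcal W(\theta_0)\sigma=0,\qquad S_0=0. \tag{13}$$
So evaluation at any point $y$ injects $\ker L$ into $\ker\mathcal W(\theta_0)_y$. ∎

If $d\psi=0$, then $T$ is symmetric, so $V=\Phi=0$. The next corollary therefore covers all coclosed G₂-structures.

**Corollary 3.** *If $V=\Phi=0$ and $\mu_f:=\lambda_1(2\Delta+\kappa-\frac23f^2)>0$, then $\ker L=0$.*

*Proof.* Since $\kappa$ is Lipschitz, there is a positive first eigenfunction $u\in C^2$. For $\lambda=2\log u$ we have $\operatorname{div}\operatorname{grad}\lambda+\frac12|d\lambda|^2=-2\Delta u/u$. Thus
$$\mathcal W(\operatorname{grad}\lambda)=\mathcal K-\kappa+\mu_f\ge\mu_f, \tag{14}$$
and Theorem A applies. ∎

## 4. Proof of Theorem B

**Part (a).** Let $\ell$ be an eigenvalue of $D$. Corollary 3, applied to $D-\ell$, gives $\frac23\ell^2\ge\mu$. So $\mu>\frac{25}6m^2$ forces $|\ell|>\frac52m$. Then $L=D+\frac52m$ is injective, and $\mathcal J>0$ by (8).

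Under the first listed condition, the form $\int 2|du|^2+(\kappa-\frac{25}6m^2)u^2$ is nonnegative and vanishes only for $u=0$. Under the second, Hölder's inequality bounds it below by
$$\Big(\tfrac14\mathcal Y-\|\nu+\tfrac{25}6m^2\|_{L^{3/2}}\Big)\|u\|_{L^6}^2 .$$
In both cases $\mu>\frac{25}6m^2$. ∎

The following computation is used in part (b) and again in Section 6.

**Lemma 4.** *Let $f$ be a constant and $\theta=\operatorname{grad}\lambda$. Let $s$ be a unit section with*
$$\nabla_Xs=c\big(\tfrac13fX+\tfrac12\theta\times X\big)s. \tag{15}$$
*Then $(D+f)(e^\lambda s)=0$, and*
$$\mathcal Ks=\big(\tfrac23f^2+\operatorname{div}\theta+\tfrac12|\theta|^2\big)s+\tfrac23f\,c(\theta)s. \tag{16}$$
*If $\theta=0$, then also*
$$\mathcal K\,c(Z)s=c\big(\operatorname{Ric}Z-\tfrac29f^2Z\big)s. \tag{17}$$

*Proof.* By (9), $Ds=-fs-c(\theta)s$, which gives the first claim. Since $\nabla\theta$ is symmetric,
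$$D(c(\theta)s)=-(\operatorname{div}\theta)s-c(\theta)Ds-2\nabla_\theta s=-(\operatorname{div}\theta+|\theta|^2)s+\tfrac13fc(\theta)s.$$
Hence
$$D^2s=(f^2+\operatorname{div}\theta+|\theta|^2)s+\tfrac23fc(\theta)s.$$
The same symmetry gives $\sum(\nabla_{e_i}S)e_i=0$. So $\nabla^*\nabla s=|S|^2s=(\frac13f^2+\frac12|\theta|^2)s$. Subtracting proves (16).

If $\theta=0$, then $R^\nabla(e_i,e_j)s=-\frac29f^2c_ic_js$ for $i\neq j$. Therefore
$$\mathcal Kc(Z)s=\sum_{i<j}c_ic_j\,c\big(R^Y(e_i,e_j)Z\big)s-\tfrac29f^2\sum_{i<j}c_ic_j\,c(Z)\,c_ic_j\,s .$$
In a frame diagonalising Ric we have $R^Y(e_i,e_j)e_l=K_{ij}(\delta_{jl}e_i-\delta_{il}e_j)$, where $K_{ij}$ are the sectional curvatures. So the first sum is $c(\operatorname{Ric}Z)s$. The second sum is $\sum_lc_lc(Z)c_ls=c(Z)s$. ∎

**Part (b).** Here $f=\frac52m\neq0$ and $\mu_f=0$. Take $\lambda$ as in (14), and let $0\neq\sigma\in\ker L$. By Theorem A, Proposition 2 and (13), the section $s=\sigma/|\sigma|$ satisfies (15) and $\mathcal Ks=\kappa s$.

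Now (16) forces $\theta=0$ and $\kappa=\frac23f^2$. Thus $\sigma$ has constant length and is parallel for
$$\nabla'=\nabla-\tfrac56m\,c=\nabla^\perp-\tfrac13m\,c .$$
Conversely, every $\nabla'$-parallel section lies in $\ker L$. By (17), the inequality $\mathcal K\ge\frac23f^2$ gives $\operatorname{Ric}\ge\frac89f^2=\frac{50}9m^2$.

The connection $\nabla'$ preserves the bundle of quaternion algebras $\mathbb R\oplus c(TY)\subset\operatorname{End}N$. Every section of $N$ is uniquely $qs$, with $q$ a section of this bundle, and $qs$ is parallel exactly when $q$ is. The parallel sections $q$ form a unital subalgebra of $\mathbb H$, so $\dim\ker L\in\{1,2,4\}$.

If the dimension is 4, then (16) gives $\mathcal K=\frac23f^2$ on all of $N$. Its trace-free part $\rho(F)$ therefore vanishes, so $F=0$. Also (17) gives $\operatorname{Ric}=\frac{50}9m^2$, which means constant curvature $\frac{25}9m^2$. ∎

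## 5. Proof of Theorem C

We first construct the 1-jet of the structure along $Y$. We then solve the equations while keeping this jet fixed.

**Lemma 5.** *Let $(N,c,\nabla)$ be a Clifford bundle with Clifford connection over $(Y,g)$. Let $m\in\mathbb R$ and $B\in\Gamma(\operatorname{End}N)$. Near the zero section of $N$ there is a G₂-structure $\bar\varphi$ such that:*

- *$Y$ is a totally geodesic associative, with the given metrics and the given $c$;*
- *$\nabla^\perp=\nabla-\frac m2c$;*
- *$T=m\cdot\mathrm{id}_{TY}\oplus B$ along $Y$.*

*It is analytic if the data are.*

*Proof.* The metric connection $\nabla^\circ=\nabla-\frac m2c$ splits the tangent bundle of the total space as $TY\oplus N$. Using this splitting, set
$$\hat\varphi=e^{123}+\sum e^i\wedge\langle c_i\,\cdot,\cdot\rangle .$$
For any unit $s\in N$, this equals $\varphi_0$ in the frame $(e_1,e_2,e_3,s,c_1s,c_2s,-c_3s)$. So $\hat\varphi$ is a G₂-structure, $Y$ is associative, and the induced metrics and $c$ are the given ones.

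Fibrewise multiplication by $-1$ preserves $\hat\varphi$. Hence $Y$ is totally geodesic and the torsion is block diagonal along $Y$. Horizontal lifts $X$ and vertical lifts $\sigma,\sigma'$ satisfy $[X,\sigma]=\nabla^\circ_X\sigma$ and $[\sigma,\sigma']=0$. So the Koszul formula gives $\nabla^\perp=\nabla^\circ$. Since $[\nabla^\circ_X,c(Z)]=c(\nabla_XZ+mX\times Z)$, equation (6) shows that the tangential block of the torsion is $m\cdot\mathrm{id}$.

Let $\hat B$ be the normal block. Let $\Xi$ be the vertical vector field $x\mapsto(B-\hat B)x$, and put $\bar\varphi=\hat\varphi+\Xi\lrcorner\,\hat\psi$. A variation of this form preserves the metric to first order, so the metric changes by $O(|x|^2)$. The Levi-Civita connection along $Y$ is therefore unchanged, and the torsion there changes by $\nabla^M\Xi=0\oplus(B-\hat B)$. ∎

Next we need some linear algebra, essentially the count of Cartan characters in [Br]. Fix a G₂-form $\varphi$ on $\mathbb R^7$, and let $\Theta'$ be the derivative at $\varphi$ of the map $\varphi\mapsto\psi$. For a subspace $P$, define
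$$r_P:\Lambda^3(\mathbb R^7)^*\to\Lambda^3P^*\oplus\Lambda^4P^*,\qquad r_P(\alpha)=(\alpha,\Theta'\alpha)|_P.$$

Let $\mathcal E_\varphi\subset\Lambda^4\oplus\Lambda^5$ be the image of the linear map
$$\operatorname{End}\mathbb R^7\ni T\longmapsto\Big(\sum_{i=1}^7 e^i\wedge(Te_i\lrcorner\,\psi),\ -\sum_{i=1}^7 e^i\wedge(Te_i)^\flat\wedge\varphi\Big).$$
This is the formula for $(d\varphi,d\psi)$ in terms of the torsion [Kar]. So $\mathcal E_\varphi$ contains the value of $(d\varphi,d\psi)$ for every G₂-structure that equals $\varphi$ at the point. It also contains $(\psi,0)$, and $\dim\mathcal E_\varphi\le49$.

**Lemma 6.** *If $\dim P\le5$, then $r_P$ is onto. If $P=\ker dt$ is a hyperplane, then $r_P$ has rank 28 and*
$$\{E\in\mathcal E_\varphi:E|_P=0\}=dt\wedge\operatorname{im}r_P .$$

*Proof.* By equivariance, $\operatorname{im}r_P$ contains the tangent space to the $GL(P)$-orbit of $(\varphi,\psi)|_P$. The group G₂ is transitive on 5-planes and on 6-planes.

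For $P=\langle e_1,e_4,\dots,e_7\rangle$, the pair is $(e^1\wedge\omega,\frac12\omega^2)$ with $\omega=e^{45}+e^{67}$. Its stabiliser preserves $\mathbb Re_1$, which is the kernel of $\omega^2$. It also preserves $\mathbb Re^1$, which is the space of 1-forms dividing $e^1\wedge\omega$. On $\ker e^1$ it rescales $\omega$ and fixes $\omega^2$, so its Lie algebra is $\mathfrak{sp}(4,\mathbb R)$. The orbit has dimension $25-10=15$, which is the dimension of the target. Thus $r_P$ is onto, and the same follows for smaller subspaces.

For a hyperplane, the pair is $(\operatorname{Re}\Omega,\frac12\omega^2)$ for an SU(3)-structure $(\omega,\Omega)$. Its stabiliser has Lie algebra $\mathfrak{su}(3)$, so $\operatorname{rank}r_P\ge36-8=28$.

For a linear function $x$, the structure $\varphi+x\alpha$ shows that $dx\wedge(\alpha,\Theta'\alpha)\in\mathcal E_\varphi$. We claim that the restriction $\mathcal E_\varphi\to\Lambda^4P^*\oplus\Lambda^5P^*$ is onto for $\dim P\le6$. Use induction on $\dim P$. First match a given element on a hyperplane $P'=P\cap\ker dx$ of $P$. The remainder is divisible by $dx$, and it is matched because $r_{P'}$ is onto.

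For $\dim P=6$ the target has dimension 21, so the kernel has dimension at most 28. The kernel contains $dt\wedge\operatorname{im}r_P$, so the two are equal and have dimension 28. ∎

**Proof of Theorem C.** Take $\bar\varphi$ from Lemma 5 with $B=m\cdot\mathrm{id}$. Then $d\bar\varphi=4m\bar\psi$ and $d\bar\psi=0$ at the points of $Y$.

The bundle $N$ has a nowhere vanishing section, so $N\cong\mathbb R\oplus TY$ is trivial. Approximating a frame by analytic sections identifies its total space analytically with $M=Y\times\mathbb R^4$. Put $M_p=Y\times\mathbb R^{p-3}\subset M$ for $3\le p\le7$. We work with germs along $Y$.

For a G₂-form $\varphi\in\Gamma(\Lambda^3T^*M|_{M_p})$, define
$$E_p(\varphi)=(d\jmath^*\varphi-4m\,\jmath^*\psi,\ d\jmath^*\psi),$$
where $\jmath^*$ denotes restriction to $TM_p$. We construct inductively an analytic $\varphi_p$ over $M_p$ such that $E_p(\varphi_p)=0$ and $\varphi_p$ has the same 1-jet along $Y$ as $\bar\varphi|_{M_p}$. For $p=3$, take $\bar\varphi|_Y$.

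*Solving an evolution equation.* Suppose $\varphi_p$ is given, with $p\le6$. Let $t$ be the last coordinate on $M_{p+1}=M_p\times\mathbb R$, and let $P$ be the distribution tangent to the slices $t=\mathrm{const}$. Write $E_{p+1}(\varphi)=E^0+dt\wedge E^1$, where $E^0$ and $E^1$ are pairs of forms on the slices. Then
$$E^1=r_P(\partial_t\varphi)+(\text{terms with no $t$-derivative}),$$
with $r_P$ computed at $\varphi$.

Along $Y$, let $H=(\ker r_P)^\perp$, and let $\Pi$ be the orthogonal projection onto $\operatorname{im}r_P$, both computed at $\bar\varphi$. They are analytic, because $r_P$ has constant rank by Lemma 6. Extend them constantly in the $\mathbb R^4$ directions.

Extend $\gamma=\varphi_p-\bar\varphi|_{M_p}$ independently of $t$. We seek $\varphi=\bar\varphi+\gamma+\alpha$, with $\alpha$ a section of $H$, such that
$$\Pi E^1=0,\qquad \alpha|_{t=0}=0 .$$
The map $\Pi r_P:H\to\operatorname{im}\Pi$ is invertible along $Y$, so this is a Cauchy–Kovalevskaya system. It has a unique analytic solution near each point of $Y$, and these solutions glue by uniqueness.

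Along $Y$, the forms $\varphi$ and $\bar\varphi$ agree, as do their first derivatives along $M_p$. Since $E_{p+1}(\bar\varphi)=0$ at the points of $Y$, the equation gives $\partial_t\alpha=0$ there. So the 1-jet is preserved.

*The remaining equations.* If $p\le5$, then $\Pi$ is the identity and $E^1=0$. If $p=6$, then $E_7(\varphi)$ is a section of the analytic vector bundle $\mathcal E_\varphi$. By Lemma 6, the map $E\mapsto(E^0,\Pi E^1)$ is injective on this bundle along $Y$, and hence near $Y$. So in all cases $E^1=\Lambda E^0$ for some analytic bundle map $\Lambda$.

Write $E_{p+1}(\varphi)=(A_4,A_5)$. By definition, $dA_4=-4mA_5$ and $dA_5=0$. The $dt$-components of these identities are
$$\partial_tA_4^0=d_PA_4^1-4mA_5^1,\qquad \partial_tA_5^0=d_PA_5^1,$$
where $d_P$ is the exterior derivative on the slices. Substituting $E^1=\Lambda E^0$ gives a linear homogeneous Cauchy–Kovalevskaya system for $E^0$. Its initial value is $E_p(\varphi_p)=0$. Hence $E^0=0$ and $E^1=0$, which completes the induction.

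The structure $\varphi_7$ has type $m$ and has the same 1-jet as $\bar\varphi$ along $Y$. It therefore induces the same metrics, cross product, second fundamental form and normal connection. ∎

## 6. Proof of Theorem D

### Part (a)

On a 3-Sasakian 7-manifold we can choose the signs of the contact forms so that
$$d\eta_i=2\omega_i-2\eta_j\wedge\eta_l\qquad\text{for cyclic }(i,j,l).$$
Here $\omega_1=e^{45}+e^{67}$, $\omega_2=e^{46}-e^{57}$ and $\omega_3=-e^{47}-e^{56}$ in a suitable horizontal orthonormal coframe. The squashed structure [FKMS] is
$$\varphi=x^3\eta_{123}+xy\sum\eta_i\wedge\omega_i,\qquad \psi=y^2e^{4567}+x^2y\sum_{\rm cyc}\eta_{jl}\wedge\omega_i,\qquad x=\tfrac35,\quad y=\tfrac95 .$$
Its metric is obtained by multiplying the vertical metric by $x^2$ and the horizontal metric by $y$. It has type 1, since
$$d\varphi=12xy\,e^{4567}+(2x^3+2xy)\sum_{\rm cyc}\eta_{jl}\wedge\omega_i=4\psi.$$

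The leaves are the orbits of the $Sp(1)$-action generated by the Reeb fields. They are associative and have constant curvature $x^{-2}=\frac{25}9$. So $k/4=\frac{25}6$.

Let $e_i$ be the vertical frame dual to $x\eta_i$. For local $Sp(1)$-invariant horizontal fields $\sigma,\sigma'$, the Koszul formula gives
$$\langle\nabla^M_{e_i}\sigma,\sigma'\rangle=\tfrac x2\,d\eta_i(\sigma,\sigma')=\tfrac xy\,\varphi(e_i,\sigma,\sigma').$$
Hence $\nabla^\perp_X\sigma=\frac13X\times\sigma$. In an invariant orthonormal frame the normal connection form therefore takes values in $c(TY)$. Thus $F=0$ and $\mathcal K=\frac{25}6$.

Invariant normal fields lie in $\ker L$, and by Theorem B(b) they make up all of it. For a principal orbit this space has dimension 4.

Now let the quaternion group $Q_8$ act on $\mathbb S^7\subset\mathbb H^2$ by left multiplication, with the leaves given by right multiplication. On the chart $\mathbb H\subset\mathbb HP^1$, the group $Q_8$ acts by conjugation. For the leaf of $\mathbb S^7/Q_8$ over $z\in\mathbb H$, the space $\ker L$ is the subspace of $T_z\mathbb HP^1=\mathbb H$ fixed by the stabiliser of $z$. For $z=0$, $\mathbf i$ and $\mathbf i+\mathbf j$, it has dimension 1, 2 and 4 respectively.

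The automorphism algebra of the squashed sphere is $\mathfrak{sp}(2)\oplus\mathfrak{sp}(1)$ [FKMS], [K3]. That of the quotient is its $Q_8$-invariant part, $\mathfrak{so}(2)\oplus\mathfrak{sp}(1)$. The second summand is tangent to the leaves. So automorphisms account for at most one of the four deformation directions of a generic leaf. ∎

Since $\frac{25}6>3$, these leaves contradict [MS, Thm. 3.4] as stated, even if rigidity is understood modulo automorphisms.

### A model connection

Let $Y$ be any oriented Riemannian 3-manifold. Make $N=\mathbb R\oplus TY$ a bundle of quaternion algebras by $X\cdot Z=-\langle X,Z\rangle-X\times Z$, and let $c$ be left multiplication. For any $S\in\Gamma(\operatorname{End}TY)$, put
$$\nabla_Xq=\nabla^{LC}_Xq+q\cdot SX .$$
Right multiplication by $SX$ is skew and commutes with $c$, so this is a Clifford connection. The section $s=1$ satisfies $\nabla_Xs=c(SX)s$. Thus (15) can be arranged for any $g$, $f$ and $\lambda$.

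### Part (b)

Put $f=\frac52m$. Suppose $\mathcal K\ge\frac23f^2$ and $\ker L\ne0$. Theorem A with $\lambda=0$, together with (13), gives a section satisfying (15) with $\theta=0$. Then (17) gives $\operatorname{Ric}\ge\frac{50}9m^2$.

Conversely, suppose $\operatorname{Ric}\ge\frac{50}9m^2$. Take the model connection with $S=\frac13f\cdot\mathrm{id}$. Lemma 4 gives $(D+f)s=0$ and $\kappa\equiv\frac{25}6m^2$. Now apply Theorem C.

When $Y$ is a round sphere, this non-rigid example has
$$\|\nu+\tfrac{25}6m^2\|_{L^{3/2}}=\|k/4\|_{L^{3/2}}=\tfrac14\mathcal Y .$$
So the constant $\frac14$ is optimal. ∎

### Part (c)

We use the quantitative Gromov–Lawson construction [GL], [Sw, §4]. In dimension at least three, one can attach a 1-handle inside arbitrarily small balls about two points, while lowering the minimum of the scalar curvature by an arbitrarily small amount.

Fix a small $\delta>0$. On the unit sphere $\mathbb S^3$ take a unit Killing spinor $\zeta$ with $D\zeta=-\frac32\zeta$. Points have zero capacity, so there is a smooth function $h$ that vanishes near four chosen points and satisfies $\|dh\|_{L^2}<\delta\|h\|_{L^2}$. Then $\sigma=h\zeta$ satisfies
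$$\|(D+\tfrac32)\sigma\|_{L^2}<\delta\|\sigma\|_{L^2}. \tag{18}$$

Attach two orientable handles inside the region where $h=0$. This gives $Y_0=(\mathbb S^1\times\mathbb S^2)\#(\mathbb S^1\times\mathbb S^2)$ with $k>6-\delta$. Let $O\subset Y_0$ be the complement of the four small balls in $\mathbb S^3$.

Choose a spin structure on $Y_0$. Since $O$ is simply connected, it restricts to the standard one on $O$. So $\sigma$ is a spinor on $Y_0$ supported in $O$. Now replace the metric by a sufficiently $C^2$-close analytic metric. Under the usual identification of spinor bundles, both $k>6-\delta$ and (18) persist.

The group $\pi_1Y_0$ is free on two generators, so it surjects onto the symmetric group $G=\mathfrak S_{n+1}$. Let $Y\to Y_0$ be the corresponding connected Galois cover, with the pulled-back spinor bundle. The copies of $\sigma$ on the sheets over $O$ have disjoint supports. They span a copy of the real regular representation of $G$, and every nonzero vector in this span satisfies (18).

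Let $\mathcal H$ be the isotypic component, in the $L^2$ spinors on $Y$, of the standard $n$-dimensional irreducible representation of $G$. It reduces $D$, and it contains a spinor satisfying (18). So $D|_{\mathcal H}$ has an eigenvalue $-\ell$ with $|\ell-\frac32|<\delta$. The corresponding eigenspace in $\mathcal H$ is $G$-invariant, so it has dimension at least $n$.

Multiply lengths by $2\ell/(5m)$. The eigenvalue becomes $-\frac52m$, while $F=0$ and
$$\mathcal K=\frac k4>\frac{6-\delta}4\cdot\frac{25m^2}{4\ell^2}.$$
The right side tends to $\frac{25}6m^2$ as $\delta\to0$. Apply Theorem C to the spinor bundle of $Y$. ∎

### Part (d)

On the unit sphere take the model connection satisfying (15). For $f=0$ and $\lambda=0$, Lemma 4 shows that $\mathcal K$ has eigenvalues $0,2,2,2$.

Keep $f=0$, and let $\lambda$ be analytic, nonconstant and $C^2$-small. By (16), $s$ is an eigenvector of $\mathcal K$, and by continuity its eigenvalue is the least one. Thus $\kappa=-\Delta\lambda+\frac12|d\lambda|^2$, and so
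$$(2\Delta+\kappa)e^{\lambda/2}=0 .$$
A positive eigenfunction is a ground state. Hence $2\Delta+\kappa\ge0$, and its kernel is spanned by a nonconstant function. It follows that $\lambda_1(\beta\Delta+\kappa)>0$ for the given $\beta>2$.

By continuity there is $\delta>0$ such that $\lambda_1(\beta\Delta+\kappa)\ge\delta$ for all sufficiently small $f$. For each $f$, Lemma 4 gives $\ker(D+f)\ne0$.

Take $f=\frac52mr$ with $r>0$ small, and multiply lengths by $r$. Then $\ker(D+\frac52m)\neq0$ and $\lambda_1(\beta\Delta+\kappa)\ge\delta/r^2>C$. Apply Theorem C. ∎

## 7. Three further examples

**Theorem B applies where (3) fails.** Let $m>0$. Apply Theorem C to the spinor bundle of a round sphere of curvature $K\in(\frac{25}9m^2,3m^2)$. Then $\mathcal K=\frac32K>\frac{25}6m^2$, so $Y$ is rigid and strictly stable. By (8), however, $\mathcal R-\mathcal A$ is negative definite everywhere.

**Theorem A does not require positive scalar curvature.** Lemma 5, with $m=0$ and $B=f+c(V)+\Phi$, realises every operator of the form (5). On any closed oriented Riemannian 3-manifold, take the spinor bundle, $f=0$, $V=0$ and a parallel $\Phi$. Then $\mathcal W(0)=\frac k4+\frac32|\Phi|^2$, which is positive once $|\Phi|$ is large.

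**The torsion coefficients in Theorem A are optimal.** On a flat torus take the trivial Clifford bundle and a parallel unit section $s$. Let $f=0$ and $V=-e_1$, and let $\Phi$ be the parallel section of $\mathfrak g$ with $\Phi s=c_1s$. Then $Ls=0$, while $\mathcal W(V)=1+c_1\Phi\ge0$. So the coefficient $\frac32$ of $|\Phi|^2$ cannot be increased, and the coefficient $\frac12$ of $|\theta|^2$ cannot be decreased. By Theorem D(a), the coefficient $\frac23$ of $f^2$ cannot be decreased either.
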